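\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qdot}{\dot{\mathbb Q}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\MPR}{\mathrm{MP}_{\mathrm{ccc}}(\R)}
\newcommand{\NMP}{\Box\MPR}

\title{A single Cohen real accounts for the strength of the
Necessary Maximality Principle for c.c.c.~forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E35, 03E55, 03E57.
Keywords: maximality principle, weak compactness, Cohen real, walks on
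ordinals.}}

\begin{quotation}\footnotesize\noindent{\bf Abstract.}
We give a short, self-contained proof of the Hamkins--Woodin theorem that
$\NMP$ has the consistency strength of a weakly compact cardinal, using
neither Martin's Axiom, nor Souslin trees, nor Harrington--Shelah coding.
\end{quotation}

A statement is \emph{c.c.c.~forceably necessary} if some c.c.c.~forcing
makes it true in such a way that no further c.c.c.~forcing can make it
false. The Maximality Principle $\MPR$ is the scheme saying that all such
statements with a real parameter are true, and the Necessary Maximality
Principle $\NMP$ says that $\MPR$ holds in every c.c.c.~extension, for the
reals of that extension. Hamkins and Woodin \cite{HW} determined the
consistency strength of the latter principle. We give a simpler proof of
their theorem, in which all the strength comes from one statement about one
Cohen real.

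Maximality principles were introduced by Stavi and V\"a\"an\"anen \cite{SV}
and, following an idea of Chalons, by Hamkins \cite{Ham}. Leibman \cite{Lei}
showed that $\MPR$ is equiconsistent with $\ZFC$, but that $\NMP$ makes
$\omega_1$ inaccessible to reals. For the second result he observed that if
$\omega_1=\omega_1^{L[z]}$, then Todor\v cevi\'c's construction of a Souslin
tree from a Cohen real $c$ can be carried out definably from $z$ and $c$.
The exact strength is greater than that of an inaccessible cardinal.

\begin{maintheorem}[Hamkins--Woodin \cite{HW}]
The theory $\ZFC+\NMP$ is consistent if and only if the theory
$\ZFC+{}$``there is a weakly compact cardinal'' is consistent.
\end{maintheorem}

The lower bound in \cite{HW} has three stages. One forces Martin's Axiom,
applies Leibman's theorem in the extension, and then quotes the theorem of
Harrington and Shelah \cite{HS} that under Martin's Axiom, $\omega_1$ can be
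inaccessible to reals only if it is weakly compact in $L$. That theorem in
turn requires a condensation argument, which produces a constructible
Aronszajn tree, followed by infinitely many rounds of specializing the tree,
which code a subset of $\omega_1$ by a real (see \cite{Sch} for an account
of the method). A second route in \cite{HW} quotes instead the consistency
strength of c.c.c.~projective absoluteness \cite{BF}.

Of all this we keep only the condensation argument and Leibman's idea of
using a Cohen real as the parameter. Condensation provides a constructible
system of walks on $\omega_1$, the Cohen real colors each pair of ordinals
according to the length of the walk between them, and the statement that
this coloring has an uncountable homogeneous set is false but
c.c.c.~forceably necessary. The combinatorial ingredients are known, and
they are credited and proved below. Our contribution is the observation that
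they give the lower bound directly. For the upper bound we retain Hamkins
and Woodin's product of term forcings, but we dispense with their auxiliary
theory $V_\delta\prec V$, and one coloring does the work of their two chain
condition lemmas.

We assume the basic theory of forcing and of $L$, including the following
textbook facts. A weakly compact cardinal $\kappa$ is inaccessible,
satisfies $\kappa\to(\kappa)^2_\lambda$ for all $\lambda<\kappa$, and
reflects each true $\Pi^1_1$ statement to stationarily many smaller
ordinals. If $\kappa$ is inaccessible but not weakly compact, then some
subtree of $2^{<\kappa}$ has height $\kappa$ and no cofinal branch
\cite[\S\S6--7]{Kan}. For regular uncountable $\kappa$, a two-step iteration
of $\kappa$-c.c.~forcing is $\kappa$-c.c., and a $\kappa$-c.c.~extension of
$V$ is a $\kappa$-c.c.~extension of every intermediate forcing extension
\cite[Chapters 15--16]{Jech}.

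We begin with the upper bound. Since a proof of a contradiction would use
only finitely many instances of the scheme, the next theorem suffices.

\begin{theorem}\label{Upper}
If $\kappa$ is weakly compact, then any finitely many instances of $\NMP$
hold together in a forcing extension in which $\kappa=\omega_1$.
\end{theorem}

We need two lemmas. The first is classical; it is credited in \cite{HW} to
Kunen and to Harrington and Shelah, and is also attributed to Jech. The
second is the use made in \cite{HW} of Laver's term forcing.

\begin{sublemma}\label{Small}
If $\kappa$ is weakly compact and $x$ is a real in a
$\kappa$-c.c.~extension $W$ of $V$, then $x\in V[g]$ for some $g\in W$ that
is $V$-generic for a partial order in $V_\kappa$.
\end{sublemma}

\begin{proof}
Let $\dot x$ name $x$. It is enough to show that the complete subalgebra
$\B$ generated by the Boolean values $[\![n\in\dot x]\!]$ has size less than
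$\kappa$. Every supremum is the supremum of fewer than $\kappa$ of its
terms, so $|\B|\le\kappa^{<\kappa}=\kappa$. Suppose that equality holds, and
take the underlying set of $\B$ to be $\kappa$. For club many
$\lambda<\kappa$, the set $\lambda$ is a subalgebra containing the
generators and the suprema of all bounded subsets of $\lambda$. The
$\Pi^1_1$ statement that every antichain is bounded reflects to one of these
subalgebras. This subalgebra is then closed under suprema of antichains, and
hence under all suprema. Since it contains the generators, it is all of
$\B$, a contradiction.
\end{proof}

\begin{sublemma}\label{Absorb}
Let $\kappa$ be weakly compact. For each $i$ in a set $I$, let
$\P_i\in V_\kappa$ force that $\Qdot_i$ is $\kappa$-c.c. Then there is a
$\kappa$-c.c.~extension $V[G]$ such that whenever a forcing extension of
$V[G]$ contains a $V$-generic $g\of\P_i$, it also contains a $V[g]$-generic
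$h\of(\Qdot_i)_g$.
\end{sublemma}

\begin{proof}
Force with the finite partial functions $t$ on $I$ for which each $t(i)$ is
a $\P_i$-name for a condition in $\Qdot_i$, identifying names that are
forced to be equal. Put $s\le t$ if for every $i$ in the domain of $t$, the
name $s(i)$ is defined and $\P_i$ forces $s(i)\le t(i)$.

Suppose that $\langle t_\alpha\mid\alpha<\kappa\rangle$ is an antichain. We
may assume that the domains form a $\Delta$-system with root $r$. For
$\alpha<\beta$ there are $i\in r$ and $p\in\P_i$ with
$p\Vdash t_\alpha(i)\perp t_\beta(i)$, since otherwise we could name a
common extension at every coordinate. Color $\{\alpha,\beta\}$ by such a
pair $(i,p)$. There are fewer than $\kappa$ colors, so some color $(i,p)$
has a homogeneous set of size $\kappa$. But then $p$ forces that $\Qdot_i$
is not $\kappa$-c.c. So our forcing is $\kappa$-c.c.

Let $G$ be $V$-generic for it. Given $g\of\P_i$, the values $t(i)_g$ for
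$t\in G$ generate a filter $h$ on $(\Qdot_i)_g$. Any dense set $D\in V[g]$
has a name $\dot D$ that $\P_i$ forces to be dense. The conditions $t$ for
which $\P_i$ forces $t(i)\in\dot D$ form a dense set in $V$, so $h$
meets~$D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Upper}]
Write $\Box_\kappa\psi$ for the assertion that $\psi$ holds in all
$\kappa$-c.c.~extensions. For each of the finitely many formulas $\varphi$
concerned, each $\P\in V_\kappa$ and each $\P$-name $\dot x\in V_\kappa$ for
a real, choose a name $\Qdot$ such that $\P$ forces:
\begin{quote}
$\Qdot$ is $\kappa$-c.c., and if any $\kappa$-c.c.~partial order forces
$\Box_\kappa\varphi(\dot x)$, then $\Qdot$ does.
\end{quote}
Apply Lemma \ref{Absorb} to these pairs $(\P,\Qdot)$, together with the
pairs consisting of trivial forcing and $\mathrm{Coll}(\omega,\alpha)$ for
$\omega\le\alpha<\kappa$. The latter ensure that $\kappa=\omega_1$ in
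$V[G]$, so that from $V[G]$ onward c.c.c.~means $\kappa$-c.c.

Let $x$ be a real in a c.c.c.~extension $W$ of $V[G]$, and suppose that
$\Box_\kappa\varphi(x)$ holds in a c.c.c.~extension $W'$ of $W$. We must
show that $\varphi(x)$ holds in $W$. By Lemma \ref{Small}, we have
$x=\dot x_g$ for some $\P,\dot x\in V_\kappa$ and some $V$-generic $g\of\P$
in $W$. As $W'$ is a $\kappa$-c.c.~extension of $V[g]$, the partial order
$\Qdot_g$ chosen for $\varphi$, $\P$ and $\dot x$ forces
$\Box_\kappa\varphi(x)$ over $V[g]$. By Lemma \ref{Absorb}, it has a
$V[g]$-generic filter $h\in W$. Since $W$ is a $\kappa$-c.c.~extension of
$V[g][h]$, it satisfies $\varphi(x)$.
\end{proof}

If $\kappa<\delta$ and $V_\delta\prec V$, as in \cite{HW}, then all the
names $\Qdot$ can be chosen in $V_\delta$. Applying Lemma \ref{Absorb} to
every eligible pair in $V_\delta$ therefore gives the whole scheme in a
single extension.

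We turn to the lower bound, which comes from the following theorem.

\begin{theorem}\label{Lower}
If $\omega_1$ is not weakly compact in $L$, and $c$ is a Cohen real over
$V$, then $\MPR$ fails in $V[c]$.
\end{theorem}

A \emph{$C$-sequence} assigns to each $\beta<\omega_1$ a closed cofinal
subset $C_\beta$ of $\beta$, with $C_{\alpha+1}=\{\alpha\}$. It is
\emph{nontrivial} if for every uncountable $E\of\omega_1$ there is
$\delta<\omega_1$ such that $E\cap\delta$ is contained in no $C_\beta$. The
next two lemmas are due to Todor\v cevi\'c; see \cite[1.10]{Tod87} and
\cite[\S6.3]{Tod07}. We prove the first by the condensation argument
mentioned above, which goes back to Jensen and Silver. Fernandes
\cite[\S3]{Fer} applies it to $C$-sequences in nearly the same way.

\begin{sublemma}\label{Sequence}
If $\kappa=\omega_1$ is not weakly compact in $L$, then there is a
$C$-sequence, definable in $L$ from $\kappa$, that is nontrivial in $V$.
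\end{sublemma}

\begin{proof}
Work in $L$, always making the $L$-least choice. If $0<\beta<\kappa$ and
$\beta$ is not an uncountable regular cardinal, choose $C_\beta$ of order
type at most $\max(\omega,\min C_\beta)$. For a singular limit $\beta$, a
club of type $\mathrm{cf}(\beta)$ lying above $\mathrm{cf}(\beta)$ will do.
If $\kappa$ is a successor cardinal, let $C_\beta=\beta$ for the remaining
$\beta$.

Otherwise $\kappa$ is inaccessible, and we fix a tree $T\of2^{<\kappa}$ of
height $\kappa$ with no cofinal branch. For limit $\beta<\kappa$, let
$t_\beta$ be the $L$-least sequence of length $\beta$ whose proper initial
segments lie in $T\cap L_\beta$, if there is one. In that case let
\[
 M_\beta=\langle L_\eta,\in,T\cap L_\beta,t_\beta\rangle,
\]
where $L_\eta$ is the first level that satisfies $\ZFm$ (set theory without
the power set axiom) and has the two displayed constants as elements.

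Suppose that $\beta$ is regular and uncountable. Then $t_\beta$ exists,
because $2^{<\beta}\of L_\beta$. For $\gamma<\beta$ let
$H^\beta_\gamma\prec M_\beta$ consist of the elements definable in $M_\beta$
from parameters in $L_\gamma$. These hulls form a continuous chain of sets
of size less than $\beta$, so
\[
 C_\beta=\{\,\gamma<\beta\mid\gamma\text{ is a limit ordinal and }
 H^\beta_\gamma\cap L_\beta=L_\gamma\,\}
\]
is club in $\beta$. For $\gamma\in C_\beta$, the transitive collapse of
$H^\beta_\gamma$ is exactly $M_\gamma$. Indeed, it is a level of $L$ by
condensation, the collapsing map sends $\beta$ to $\gamma$ and
$T\cap L_\beta$ to $T\cap L_\gamma$, and the minimality of the sequence and
of the level are preserved by elementarity.

Now work in $V$, and suppose that $E\of\kappa$ is uncountable and that every
$E\cap\delta$, for $\delta<\kappa$, is contained in some $C_\beta$. Once the
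order type of $E\cap\delta$ exceeds $\max(\omega,\min E)$, this $\beta$ must
be an uncountable regular cardinal of $L$. Such cardinals are therefore
unbounded in $\kappa$, and we are in the inaccessible case. Moreover, any
$\gamma<\gamma'$ in $E$ lie in $C_\beta$ for a common such $\beta$. The
inclusion $H^\beta_\gamma\of H^\beta_{\gamma'}$ then collapses to an
elementary embedding $M_\gamma\to M_{\gamma'}$ fixing $L_\gamma$ pointwise.
There is only one such embedding, since every element of $M_\gamma$ is
definable from parameters in $L_\gamma$, and so these embeddings commute.

Their direct limit is well-founded, because any countably many of its
elements come from a single $M_\gamma$. It is therefore isomorphic to a
level of $L$, and the map from $M_\gamma$ into this level again fixes
$L_\gamma$ pointwise. The common image $t\in L$ of the sequences $t_\gamma$
thus satisfies $t\restrict\xi=t_\gamma\restrict\xi\in T$ whenever
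$\xi<\gamma\in E$. So $T$ has a cofinal branch in $L$, a contradiction.
\end{proof}

Given a $C$-sequence and $\alpha<\beta$, the \emph{walk} from $\beta$ to
$\alpha$ starts at $\beta$ and steps from each position $\xi>\alpha$ down to
$\min(C_\xi\setminus\alpha)$, until it arrives at $\alpha$. Let
$\rho(\alpha,\beta)<\omega$ be the number of steps. For sets of ordinals,
$a<b$ means that every element of $a$ is below every element of $b$.

\begin{sublemma}\label{Walks}
Suppose that the $C$-sequence is nontrivial, that $A$ is an uncountable
family of pairwise disjoint nonempty finite subsets of $\omega_1$, and that
$n<\omega$. Then there are $a<b$ in $A$ with $\rho(\alpha,\beta)>n$ for all
$\alpha\in a$ and $\beta\in b$.
\end{sublemma}

\begin{proof}
We may assume that all members of $A$ have the same size $k$. Call a bounded
interval of $\omega_1$ \emph{$0$-wide} if it includes a member of $A$, and
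\emph{$(m+1)$-wide} if for every $\beta$ above it, it has an $m$-wide
subinterval disjoint from $C_\beta$.

We claim that for each $m$ there are $m$-wide intervals above any
$\xi<\omega_1$. This is clear for $m=0$. If it holds for $m$, then the set
$E$ of those $\gamma>\xi$ that are the supremum of a sequence
$I_0<I_1<\cdots$ of $m$-wide intervals above $\xi$ is uncountable. Take
$\delta$ such that $E\cap\delta$ is contained in no $C_\beta$. For
$\beta\ge\delta$, the set $C_\beta$ omits some $\gamma\in E\cap\delta$.
Being closed, it misses all but finitely many of the intervals converging to
$\gamma$. So $(\xi,\delta)$ is $(m+1)$-wide, proving the claim.

Start with an $nk$-wide interval and some $b\in A$ above it, and put a
marker on each element of $b$. To move a marker standing at $\beta$, shrink
the current interval to a subinterval $J$ disjoint from $C_\beta$, lowering
the width by one. The ordinal $\min(C_\beta\setminus\alpha)$ is the same for
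all $\alpha\in J$ and lies above $J$; move the marker there. All the markers
are now above $J$, so we can continue. After each has moved $n$ times, the
interval is $0$-wide and so includes some $a\in A$. For every $\alpha\in a$,
the markers have taken the first $n$ steps of the walks from the elements of
$b$ to $\alpha$, and none has arrived.
\end{proof}

It remains to compose $\rho$ with the Cohen real. This way of producing
colorings goes back to Roitman \cite{Roi}, and property $(*)$ below is an
instance of an observation of Lambie-Hanson and Rinot \cite[\S2]{LHR}.
Forcing with the finite homogeneous sets of such a coloring is as in Galvin
\cite{Gal}.

\begin{proof}[Proof of Theorem \ref{Lower}]
Let $\rho$ come from the sequence of Lemma \ref{Sequence}, view the Cohen
real as a function $c:\omega\to2$, and give each pair
$\alpha<\beta<\omega_1$ the color $c(\rho(\alpha,\beta))$. This coloring is
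definable from $c$ alone, and the definition yields the same coloring in all
c.c.c.~extensions of $V[c]$, since they have the same $L$ and the same
$\omega_1$. In $V[c]$ it has the following property.
\begin{itemize}
\item[$(*)$] For every uncountable family $A$ of pairwise disjoint nonempty
finite subsets of $\omega_1$ and every $i<2$, there are $a<b$ in $A$ such
that all pairs in $a\times b$ have color $i$.
\end{itemize}
Indeed, since Cohen forcing is countable, $A$ has an uncountable subfamily
in $V$, so we may assume that $A\in V$. Given a Cohen condition $s:n\to2$,
take $a<b$ as in Lemma \ref{Walks}. The finitely many values of $\rho$ on
$a\times b$ lie outside the domain of $s$, so some extension of $s$ sends
them all to $i$. Thus $(*)$ holds by genericity.

Let $\varphi(c)$ say that there is an uncountable subset of $\omega_1$ all
of whose pairs have color $0$. This is false in $V[c]$, by $(*)$ for
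singletons with $i=1$.

Let $\HH\in V[c]$ consist of the finite subsets of $\omega_1$ all of whose
pairs have color $0$, ordered by reverse inclusion. Any uncountable subset
of $\HH$ includes an uncountable $\Delta$-system. Removing the root and
applying $(*)$ with $i=0$, we find two members whose union is a condition.
So $\HH$ is c.c.c. Some condition forces the union of the generic filter to
be uncountable. Otherwise, by the chain condition, that union would be
forced to be a subset of a fixed $\gamma<\omega_1$, whereas $\{\gamma\}$ is
a condition. Forcing below such a condition makes $\varphi(c)$ true, and the
witness remains uncountable in all further c.c.c.~extensions. Hence
$\varphi(c)$ is c.c.c.~forceably necessary in $V[c]$, and $\MPR$ fails
there.
\end{proof}

Since Cohen forcing is c.c.c., Theorem \ref{Lower} shows that under $\NMP$
the cardinal $\omega_1$ is weakly compact in $L$. Together with Theorem
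\ref{Upper}, this proves the Main Theorem.

We end with a consequence of the new argument. Hamkins and Woodin showed
that the Maximality Principle for arbitrary forcing, with real parameters,
always survives the addition of a Cohen real. For the c.c.c.~principle,
which by itself has no large cardinal strength, surviving one Cohen real is
as strong as surviving all c.c.c.~forcing.

\begin{corollary}
Over $\ZFC$, the scheme saying that $\MPR$ holds, and continues to hold
after one Cohen real is added, has exactly the consistency strength of a
weakly compact cardinal.
\end{corollary}

\begin{proof}
The scheme follows from $\NMP$, and by Theorem \ref{Lower} it implies that
$\omega_1$ is weakly compact in $L$.
\end{proof}

\end{document}
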